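\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Main Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\title{\textbf{Approximation Schemes for Maximin Shares\\ with Matroid and Assignment Valuations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of the maximin share: given a valuation and a number $n$, split the items into $n$ bundles so that the worst bundle is worth as much as possible. The problem has a PTAS for additive valuations and none for submodular valuations unless $\mathsf P=\mathsf{NP}$. Between them lie weighted matroid rank functions (WMRFs) and assignment (OXS) valuations, two standard classes of gross substitutes. To our knowledge, only constant factors were known for either class when $n$ is part of the input.

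We give a randomized PTAS for both classes. The scheme for WMRFs applies to every matroid and uses only value queries. Its main ingredient is a repair lemma for arbitrary gross substitutes valuations: if a good packing by bundles of bounded size exists, then any partial packing can be extended, at a small loss in value, by rearranging a bounded number of bundles. The lemma also gives a deterministic PTAS for all gross substitutes valuations when the bundle size is bounded. The case of general gross substitutes with unbounded bundles remains open.
\end{abstract}

\section{Introduction}

The \emph{maximin share} of Budish~\cite{Bud11} is a central benchmark in the fair division of indivisible goods. An agent with valuation $v$ splits the goods into $n$ bundles and receives the worst one. Her maximin share is the largest value she can secure in this way. Computing it is the max-min allocation problem for $n$ agents who all have valuation $v$.

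How well this can be done depends on $v$. For \emph{additive} valuations it is the machine covering problem, which is strongly NP-hard and has a PTAS by Woeginger~\cite{Woe97}. That scheme is a standard subroutine in fair division algorithms~\cite{AMNS17,KPW18}. For \emph{submodular} valuations there are constant-factor approximations~\cite{BK20,GHSSY18,BF23}, and the reduction of Khot et al.~\cite{KLMM08} for identical agents rules out a PTAS unless $\mathsf P=\mathsf{NP}$.

The natural intermediate class is that of \emph{gross substitutes} (GS) valuations~\cite{KC82}. Two of its subclasses arise particularly often. Under a \emph{weighted matroid rank function} (WMRF), a bundle is worth its heaviest independent subset. Under an \emph{OXS} valuation, it is worth its best assignment to a set of slots. For both classes the \emph{sum} of the bundle values can be maximized exactly. Can the \emph{minimum} be approximated arbitrarily well?

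The additive scheme does not carry over. It rounds the large items to a few weights and treats items of equal weight as interchangeable, and a matroid tells such items apart. For example, give the three perfect matchings of $K_4$ three different weights. The six edges split into two spanning trees. They also split into two sets with one edge of each weight. No split does both, since the second kind always consists of a star and a triangle. Obstructions of this sort cannot be rounded away, because a single bundle that misses a large item ruins the objective.

We show that both classes nevertheless admit approximation schemes.

\subsection{Our Results}

Throughout, the number of bundles $n$ is part of the input.

\paragraph{Weighted matroid rank functions.}
Our main result extends Woeginger's theorem to every matroid.

\begin{maintheorem}[PTAS for \textbf{WMRF} valuations; Theorem~\ref{thm:wmrf}]
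The maximin share problem for WMRF valuations has a randomized PTAS that uses value queries.
\end{maintheorem}

We first show that a nearly optimal solution avoids an entire band of weights. The items above and below the band can then be allocated separately. The light items are allocated by rounding a linear program. The heavy items require an exact packing, which the next result supplies.

\paragraph{Gross substitutes with bounded bundles.}
The packing argument uses only an exchange property, so it applies to all GS valuations.

\begin{maintheorem}[PTAS for \textbf{GS} valuations with bounded bundles; Theorem~\ref{thm:bounded}]
For every fixed $r$, the maximin share problem for GS valuations with at most $r$ items per bundle has a deterministic PTAS that uses value queries.
\end{maintheorem}

The algorithm is a local search. To show that it never gets stuck, we sort the \emph{current} bundles into a few families and try to imitate a small part of the optimal solution with items drawn from these families. When an imitation fails, some family splits into parts that are measurably less valuable. This can happen only a bounded number of times.

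\paragraph{OXS valuations.}
Under an OXS valuation, an item can be heavy in one slot and light in another, so the two kinds cannot be treated separately. Here a direct reduction to exact matching works.

\begin{maintheorem}[PTAS for \textbf{OXS} valuations; Theorem~\ref{thm:oxs}]
The maximin share problem for explicitly given OXS valuations has a randomized PTAS.
\end{maintheorem}

Both classes contain the additive valuations, so neither has an FPTAS unless $\mathsf P=\mathsf{NP}$. Our results have two limitations. The exponents in the first two schemes grow very quickly with $1/\eps$. Also, we do not obtain a PTAS for all GS valuations. The missing case is that of bundles with many items that are valuable alone but contribute very little at the margin.

\subsection{Related Work}

\paragraph{Maximin shares beyond additive valuations.}
For unweighted matroid rank functions, Barman and Verma~\cite{BV21} compute maximin shares exactly. Li and Vetta~\cite{LV21} give constant-factor guarantees for hereditary set systems, which include WMRFs. Kulkarni, Kulkarni and Mehta~\cite{KKM23} give such guarantees for OXS valuations. These works, like those on submodular valuations, allow agents with different valuations. We address the computation of the share itself.

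\paragraph{Scheduling with constraints.}
The closest approximation schemes that we know of are those of Das and Wiese~\cite{DW17} and of Grage, Jansen and Klein~\cite{GJK19}. They minimize the makespan when the jobs on each machine must be independent in a partition matroid. They also separate large from small jobs by a gap, but they rely on the explicit partition into classes.

\paragraph{Techniques.}
We use the rounding theorem of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ11} and the exact matching algorithm of Mulmuley, Vazirani and Vazirani~\cite{MVV87} as black boxes. The batching of sorted edges in Section~\ref{sec:oxs} is due to Shmoys and Tardos~\cite{ST93}. Writing a vector of configuration counts as a sum of bounded solutions is the usual Graver basis argument~\cite{Gra75}. The bounded-depth splitting of families is in the spirit of representative sets for matroids~\cite{Mar09}.

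\section{Model and Preliminaries}\label{sec:model}

\paragraph{The problem.}
There is a set $E$ of $m$ items and a monotone valuation $v:2^E\to\mathbb Q_{\ge0}$ with $v(\emptyset)=0$. For $n\le m$, the maximin share is
\[
\mu=\max\Big\{\min_{i\in[n]}v(S_i): S_1,\dots,S_n\subseteq E\text{ pairwise disjoint}\Big\}.
\]
By monotonicity, leftover items can be added to any bundle. We call the indices $i\in[n]$ \emph{agents}, and write $S+e$ and $S-e$ for adding and removing an item.

A PTAS returns bundles of value at least $(1-\eps)\mu$ each, in polynomial time for every fixed $\eps$. A randomized PTAS does so with probability at least $2/3$.

\paragraph{Classes of valuations.}
A valuation $v$ is:
\begin{itemize}
\item a \emph{WMRF} if there are a matroid on $E$ and weights $w\ge0$ such that $v(S)$ is the largest weight of an independent subset of $S$;
\item \emph{OXS} if there is a weighted bipartite graph between items and \emph{slots} such that $v(S)$ is the largest weight of a matching whose items lie in $S$;
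\item \emph{GS} if for all $X,Y\subseteq E$ and $e\in Y\setminus X$, at least one of the following holds~\cite{FY03}:
\begin{align}
v(X)+v(Y)&\le v(X+e)+v(Y-e),\label{eq:move}\\
v(X)+v(Y)&\le v(X-x+e)+v(Y-e+x)\quad\text{for some }x\in X\setminus Y.\label{eq:swap}
\end{align}
\end{itemize}
WMRFs and OXS valuations are GS, and GS valuations are submodular. For a GS valuation, \eqref{eq:swap} always holds when $|Y|\le|X|$~\cite{MS18,Leh17}.

\paragraph{Access to the valuation.}
OXS valuations are given by their graph. All other valuations are given by a value oracle. For a WMRF, we discard the items of value zero. Then $w(e)=v(\{e\})$, and $S$ is independent exactly when $v(S)=w(S)$.

\paragraph{Normalization.}
Assume $\mu>0$, and let $e$ be the most valuable item in the worst bundle of an optimal solution. By subadditivity, $v(\{e\})\le\mu\le m\,v(\{e\})$. So one of polynomially many candidates $T$ satisfies $T\le\mu\le(1+\eps)T$. Our algorithms try all candidates and all other guesses, and return the best outcome.

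We scale so that $T=1$. It then suffices to find bundles of value $1-O(\eps)$. We assume that $1/\eps$ is an integer and $\eps\le1/20$. For WMRFs and OXS valuations we also replace each weight $w$ by $\min\{w,1\}$. This does not increase any value, and every optimal bundle is still worth at least $1$.

\paragraph{Edge colorings.}
By K\H{o}nig's theorem, the edges of a bipartite multigraph of maximum degree at most $k$ can be split efficiently into $k$ matchings. Each of them covers every vertex of degree exactly $k$.

\section{Gross Substitutes Valuations with Bounded Bundles}\label{sec:bounded}

Let $\mu_r$ be defined like $\mu$, but with the restriction $|S_i|\le r$ for all $i$.

\begin{theorem}[PTAS for bounded bundles]\label{thm:bounded}
For fixed $r$ and $\eps$, a deterministic polynomial-time algorithm finds, for any GS valuation, $n$ disjoint bundles of at most $r$ items and value at least $(1-\eps)\mu_r$ each.
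\end{theorem}

In Section~\ref{sec:wmrf} different agents will need different values, so we prove a more general statement.

\begin{theorem}[Packing with targets]\label{thm:packing}
Fix integers $r,L\ge1$ and $\eta>0$. Let $v$ be GS with $v(\{e\})\le1$ for all $e$, and let the targets $t_1,\dots,t_n$ take at most $L$ distinct values. Suppose that there are disjoint sets $O_1,\dots,O_n$ with $|O_i|\le r$ and $v(O_i)\ge t_i$. Then a deterministic polynomial-time algorithm finds disjoint sets $A_1,\dots,A_n$ with $|A_i|\le r$ and $v(A_i)\ge t_i-\eta$.
\end{theorem}

We work under the hypotheses of Theorem~\ref{thm:packing}. Section~\ref{sub:potential} defines a potential for sets of items. Section~\ref{sub:repair} uses it to show that a partial solution can always be extended locally.

\subsection{A Potential for Sets of Items}\label{sub:potential}

For $C\subseteq E$, let
\[
P(C)=\max\{v(X):X\subseteq C,\ |X|\le r\}.
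\]
The function $P$ is monotone and takes values in $[0,r]$. If every item of a subset of $C$ is a poor replacement for one item of $C$, even in a single context $B$, then that subset has noticeably smaller potential.

\begin{lemma}[Potential drop]\label{lem:drop}
Let $\emptyset\ne C'\subseteq C$ and $e\in C\setminus C'$. Let $B$ be a set of fewer than $r$ items that is disjoint from $C'+e$. If $v(B+x)<v(B+e)-\beta$ for all $x\in C'$, then $P(C')<P(C)-\beta$.
\end{lemma}

\begin{proof}
Let $X\subseteq C'$ attain $P(C')$, and put $Y=B+e$. If \eqref{eq:swap} holds for some $x\in X$, then
\[
v(X-x+e)-v(X)\ge v(B+e)-v(B+x)>\beta .
\]
Otherwise $|X|<|Y|\le r$ and \eqref{eq:move} holds. Taking any $x\in C'$ and using monotonicity,
\[
v(X+e)-v(X)\ge v(B+e)-v(B)\ge v(B+e)-v(B+x)>\beta .
\]
In both cases $C$ has a subset of at most $r$ items whose value exceeds $P(C')+\beta$.
\end{proof}

\subsection{The Repair Lemma}\label{sub:repair}

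A set \emph{satisfies} agent $i$ if it has at most $r$ items and value at least $t_i-\eta$. A \emph{partial solution} gives disjoint satisfying sets $A_i$ to some of the agents, who are called \emph{served}.

We view a partial solution as a partition $\cA$ of the agents and items into \emph{blocks}. Each served agent $i$ forms the block $\{i\}\cup A_i$, and every other agent or item forms a block by itself. The sets $O_i$ define a partition $\cO$ of the same elements in the same way.

\begin{lemma}[Repair]\label{lem:repair}
There is a computable constant $\kappa=\kappa(r,L,\eta)$ with the following property. For every partial solution $\cA$ and every unserved agent $i_0$, there are at most $\kappa$ blocks of $\cA$, including $\{i_0\}$, whose items can be redistributed so as to satisfy all of their agents.
\end{lemma}

\begin{proof}
Put $\beta=\eta/r$. We make a sequence of attempts. Before each attempt, the blocks of $\cA$ are divided into \emph{pinned} blocks and \emph{families}, with these properties:
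\begin{itemize}
\item All blocks of a family have the same number $s\le r$ of items, and the items of each block are listed in positions $1,\dots,s$.
\item Either no block of a family has an agent, or all have agents with the same target.
\item Every family has at least $r$ blocks. Whenever a smaller family arises, we pin its blocks.
\end{itemize}
Initially we pin $\{i_0\}$ and divide the other blocks into at most $L(r+1)+1$ families.

Give every element a \emph{label}. An element of a pinned block is its own label. In a block of family $F$, the item in position $k$ has label $(F,k)$, and the agent has label $(F,0)$. The \emph{type} of a block of $\cA$ or $\cO$ is the vector that counts the labels of its elements. Thus $\cA$ has one type for each pinned block and one for each family.

An attempt has three steps.

\medskip\noindent\emph{Step 1: a bounded balanced sample.}
Let $a_\sigma$ be the number of blocks of $\cA$ of type $\sigma$, and $o_\tau$ the number of blocks of $\cO$ of type $\tau$. Since $\cA$ and $\cO$ partition the same elements,
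\[
\sum_\sigma a_\sigma\,\sigma=\sum_\tau o_\tau\,\tau .
\]
So $(a,o)$ is a nonnegative integer solution of a homogeneous linear system. The dimensions and coefficients of the system are bounded in terms of $r$ and the number of labels. Every such solution is a sum of minimal nonzero ones. By Gordan's lemma there are finitely many minimal solutions, and their size has a computable bound in terms of the same two quantities.

Fix such a decomposition of $(a,o)$. For each pinned block, select the summand that counts it. For each family, select at most $r$ summands that together count at least $r$ of its blocks. Let $(a',o')\le(a,o)$ be the sum of the selected summands. Let $\cO'\subseteq\cO$ consist of $o'_\tau$ blocks of each type $\tau$. Then:
\begin{itemize}
\item $|\cO'|$ is bounded in terms of $r$ and the number of labels;
\item the blocks of $\cO'$ contain every element of every pinned block;
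\item for each family $F$ there is a number $a'_F\ge r$ such that each label of $F$ occurs exactly $a'_F$ times in the blocks of $\cO'$.
\end{itemize}

\medskip\noindent\emph{Step 2: slates.}
Fix a family $F$ with $s$ positions. Form a bipartite multigraph between the positions $1,\dots,s$ and the blocks of $\cO'$. An item with label $(F,k)$ in a block of $\cO'$ gives an edge between $k$ and that block. Every position has degree $a'_F$, and every block has degree at most $r\le a'_F$.

By K\H{o}nig's theorem these items split into $a'_F$ \emph{slates} $(e_1,\dots,e_s)$. In each slate, $e_k$ has label $(F,k)$, and the items lie in distinct blocks of $\cO'$. If $F$ has agents, we distribute the $a'_F$ agents of $\cO'$ with label $(F,0)$ among the slates, one to each.

\medskip\noindent\emph{Step 3: substitution.}
We maintain \emph{working sets}, which start as the blocks of $\cO'$. Mark a block of $\cA$ as \emph{touched} if it meets a block of $\cO'$. Process the slates of all families one at a time.

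Consider a slate $(e_1,\dots,e_s)$ of family $F$. Let $B_k$ be the set of items other than $e_k$ that are currently in the working set of $e_k$. Look for an untouched block of $F$ whose items $x_1,\dots,x_s$ satisfy
\begin{equation}\label{eq:subst}
v(B_k+x_k)\ge v(B_k+e_k)-\beta\qquad\text{for all }k\in[s].
\end{equation}
If there is one, we \emph{use} it. That is, we replace each $e_k$ by $x_k$, replace the agent of the slate (if any) by the agent of the block, and mark the block as touched. If there is none, the attempt \emph{fails at $F$}.

At all times, the elements of the working sets belong to touched blocks. Hence the incoming elements are new, and the working sets stay disjoint.

\medskip\noindent\emph{A successful attempt proves the lemma.}
Suppose that every slate is processed. The working sets then partition the elements of the pinned and used blocks. Each original item was replaced at most once, and the items of one slate lay in distinct working sets. So each working set lost at most $r\beta=\eta$ in value. Agents were replaced only by agents with the same target. Hence every agent of a pinned or used block is satisfied by the items of his working set.

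\medskip\noindent\emph{A failed attempt refines a family.}
Suppose that the attempt fails at $F$. Pin all touched blocks of $F$. Every untouched block of $F$ violates \eqref{eq:subst} for some $k$. Put it into a new family $F_k$, for the least such $k$. Then discard $F$, clear all marks, and start the next attempt.

Let $C_k(F)$ be the set of items in position $k$ of the blocks of $F$, and define
\[
\Psi(F)=\sum_{k=1}^sP(C_k(F))\in[0,r^2].
\]
Let $F_k$ be nonempty. The items of $B_k+e_k$ lie in touched blocks, so they avoid $C_k(F_k)$. Also $e_k\in C_k(F)$. Lemma~\ref{lem:drop} therefore gives $P(C_k(F_k))<P(C_k(F))-\beta$. The other terms of $\Psi$ do not increase, so $\Psi(F_k)<\Psi(F)-\beta$.

Thus the families that ever appear form a forest with at most $L(r+1)+1$ roots, at most $r$ children per node, and depth at most $r^2/\beta$. Each failure discards one node of this forest. So some attempt succeeds, after a number of failures bounded in terms of $r$, $L$ and $\eta$.

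The number of blocks touched in an attempt is bounded in terms of $r$ and the current number of labels. The same is then true of the number of labels in the next attempt. By induction, the successful attempt involves at most $\kappa(r,L,\eta)$ pinned and used blocks.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Start with no served agents. While some agent $i_0$ is unserved, try every collection of at most $\kappa$ blocks that includes $\{i_0\}$, and every redistribution of its items. By Lemma~\ref{lem:repair}, one of them satisfies all agents of the collection. Applying it increases the number of served agents. There are at most $n$ rounds, and each tries $O((m+n)^\kappa)$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Guess and scale as in Section~\ref{sec:model}, so that $1\le\mu_r\le1+\eps$. As long as an agent remains and some item is worth more than $1$, give that item alone to an agent and remove both. Each removed item meets at most one optimal bundle, so the remaining agents still have disjoint bundles of at most $r$ items and value at least $1$. Apply Theorem~\ref{thm:packing} with all targets equal to $1$ and $\eta=\eps$. Every bundle is worth at least $1-\eps\ge(1-2\eps)\mu_r$. Halving $\eps$ gives the theorem.
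\end{proof}

\section{Weighted Matroid Rank Function (WMRF) Valuations}\label{sec:wmrf}

\begin{theorem}[PTAS for WMRFs]\label{thm:wmrf}
The maximin share problem for WMRF valuations has a randomized PTAS under value-oracle access.
\end{theorem}

Section~\ref{sub:ops} gives two operations on independent sets. Section~\ref{sub:light} shows how to allocate light items. Section~\ref{sub:gap} finds a band of weights that all bundles can avoid, which separates the light items from the heavy ones.

All weights are at most $1$, and $\mu\ge1$. We fix disjoint independent sets $O_1,\dots,O_n$ of weight at least $1$. Taking them inclusion-minimal ensures that $w(O_i)<2$.

\subsection{Merging and Donating}\label{sub:ops}

A few heavy items can displace only a few light ones.

\begin{lemma}[Merging]\label{lem:merge}
Let $U$ and $Z$ be disjoint independent sets, and let every item of $Z$ weigh at most $\delta$. Then $v(U\cup Z)\ge w(U)+w(Z)-\delta|U|$.
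\end{lemma}

\begin{proof}
Extend $U$ by items of $Z$ to an independent set of size at least $|Z|$. At most $|U|$ items of $Z$ are left out.
\end{proof}

Next, several sets of light items can together supply one more set of about the same weight, at a small cost to each. Put
\[
K=\lceil\eps^{-1}\ln(2/\eps)\rceil .
\]

\begin{lemma}[Donating]\label{lem:donate}
Let $t\le2$. Let $D_1,\dots,D_K$ be disjoint independent sets of weight at least $t$, all of whose items weigh at most $\eps$. One can find in polynomial time an independent set $Z\subseteq\bigcup_kD_k$ with $w(Z)\ge t-\eps$ and $w(Z\cap D_k)\le4\eps$ for every $k$.
\end{lemma}

\begin{proof}
We may assume $t>0$. Shrink each $D_k$ to a minimal subset of weight at least $t$, so that it weighs less than $3$. Split it into $1/\eps$ parts by repeatedly putting the next item into the lightest part. Every part then weighs at most $3\eps+\eps$.

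Let $Y_0=\emptyset$. Obtain $Y_k$ from $Y_{k-1}$ by adding the part of $D_k$ with the largest marginal value. By submodularity, the marginal values of the parts sum to at least
\[
v(Y_{k-1}\cup D_k)-v(Y_{k-1})\ge t-v(Y_{k-1}).
\]
Hence $t-v(Y_k)\le(1-\eps)(t-v(Y_{k-1}))$, and $t-v(Y_K)\le2e^{-\eps K}\le\eps$. Take $Z$ to be a heaviest independent subset of $Y_K$.
\end{proof}

\subsection{Allocating Light Items}\label{sub:light}

We use the following rounding theorem.

\begin{theorem}[Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ11}]\label{thm:cvz}
There is an absolute constant $c>0$ such that the following holds for every fixed $\gamma\in(0,1/2]$. Given two matroids and a point $x$ in their intersection polytope, a randomized polynomial-time algorithm outputs a common independent set $R$ with $\mathbb E[\mathbf 1_R]=(1-\gamma)x$. Moreover, for every linear function $a$ with coefficients in $[0,1]$, every $0\le\lambda\le\mathbb E[a(R)]$ and every $\theta\in[0,1]$,
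\[
\Pr[a(R)\le(1-\theta)\lambda]\le e^{-c\lambda\gamma\theta^2}.
\]
\end{theorem}

Rounding alone leaves a small fraction of the agents short of their targets. We serve these agents by donations.

\begin{lemma}[Light items]\label{lem:light}
There is a constant $\delta_0=\delta_0(\eps)\in(0,\eps]$ with the following property. Let $E'$ be a set of items of weight at most $\delta_0$, and let $\tau_1,\dots,\tau_n\in\{0,\eps,2\eps,\dots,1\}$. Suppose that $E'$ contains disjoint independent sets of weights at least $\tau_1,\dots,\tau_n$. Then a randomized polynomial-time algorithm finds, with probability at least $2/3$, disjoint independent sets $Z_1,\dots,Z_n\subseteq E'$ with $w(Z_i)\ge\tau_i-5\eps$.
\end{lemma}

\begin{proof}
Agents with $\tau_i=0$ receive the empty set, so assume $\tau_i\ge\eps$ for all $i$. Consider two matroids on $E'\times[n]$. The first is the direct sum of $n$ copies of the given matroid, one for each agent. The second allows at most one copy of each item. Their common independent sets are exactly the tuples of $n$ disjoint independent sets.

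By assumption, the intersection polytope has a point $x$ with $\sum_ew(e)x_{e,i}\ge\tau_i$ for every $i$. Find one by the ellipsoid method. Round it by Theorem~\ref{thm:cvz} with $\gamma=\eps/2$, obtaining sets $Z_1,\dots,Z_n$.

Call agent $i$ \emph{short} if $w(Z_i)<\tau_i-\eps$. Apply the tail bound to $w(Z_i)/\delta_0$, with $\theta=\eps/2$ and $\lambda=(1-\gamma)\tau_i/\delta_0\ge\eps/(2\delta_0)$. Since $(1-\eps/2)^2\tau_i\ge\tau_i-\eps$, agent $i$ is short with probability at most
\[
p=\exp\bigl(-c\eps^4/(16\delta_0)\bigr).
\]
Choose $\delta_0\le\eps$ so that $p\le\eps/(3(K+1))$.

Group the agents by target, which gives at most $1/\eps$ groups. By Markov's inequality and a union bound, with probability at least $2/3$ the short agents form at most a $1/(K+1)$ fraction of every group. In that case, assign to each short agent $K$ donors from his group who are not short, using no donor twice.

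For a short agent $i$, apply Lemma~\ref{lem:donate} to the sets of his donors, with $t=\tau_i-\eps$. Replace $Z_i$ by the resulting set, and remove its items from the donors. The short agent now has weight at least $\tau_i-2\eps$, and each donor keeps at least $\tau_i-5\eps$.
\end{proof}

\subsection{A Common Gap in the Weights}\label{sub:gap}

Starting from the constant $\delta_0$ of Lemma~\ref{lem:light}, define $\delta_{j+1}=\eps\delta_j/2$. \emph{Band $j$} consists of the items with weight in $[\delta_{j+1},\delta_j)$. Every single bundle has little weight in most bands, but no band need be negligible for all bundles at once. Donations let us repair the exceptions.

\begin{lemma}[Common gap]\label{lem:gap}
Let $J=2/\eps+8(K+1)/\eps^3$. For some $j<J$, there are $n$ disjoint bundles of value at least $1-5\eps$ each that contain no item of band $j$.
\end{lemma}

\begin{proof}
Call a band \emph{significant} for agent $i$ if the items of $O_i$ in it weigh more than $\eps$ in total. Since $w(O_i)<2$, fewer than $2/\eps$ bands are significant for $i$. Choose a band $a(i)<2/\eps$ that is not. Let $\ell(i)$ be the total weight of the items of $O_i$ lighter than $\delta_{a(i)+1}$, rounded down to a multiple of $\eps$. The \emph{class} of $i$ is the pair $(a(i),\ell(i))$. There are at most $4/\eps^2$ classes.

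For a fixed class, fewer than $2(K+1)/\eps$ bands are significant for more than a $1/(K+1)$ fraction of its agents. So there is a $j$ with $2/\eps\le j<J$ such that, in every class, band $j$ is significant for at most a $1/(K+1)$ fraction of the agents. Call these agents \emph{recipients}.

Every other agent deletes band $j$ from his set $O_i$, and loses at most $\eps$. Assign to each recipient $K$ of these other agents from his own class as donors, using no donor twice.

Consider a recipient $i$ of class $(a,\ell)$. He keeps only the set $U$ of items of $O_i$ that weigh at least $\delta_a$. This set avoids band $j$, since $j>a$. He gives up weight at most $\eps$ in band $a$ and at most $\ell+\eps$ below it, so
\[
w(U)\ge1-\ell-2\eps,\qquad |U|\le2/\delta_a .
\]
Each of his donors still holds an independent set of weight at least $\ell-\eps$ whose items are lighter than $\delta_{a+1}$. By Lemma~\ref{lem:donate}, the donors can give him an independent set $Z$ of such items with $w(Z)\ge\ell-2\eps$. This set also avoids band $j$. By Lemma~\ref{lem:merge},
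\[
v(U\cup Z)\ge(1-\ell-2\eps)+(\ell-2\eps)-\frac{2\delta_{a+1}}{\delta_a}=1-5\eps .
\]
Each donor loses at most $4\eps$ more, so he also keeps an independent set of weight at least $1-5\eps$.
\end{proof}

\subsection{Putting It All Together}

The algorithm tries every $j<J$ and every nondecreasing sequence $h_1,\dots,h_n$ of multiples of $\eps$ in $[0,1]$. There are at most $(n+1)^{1/\eps+1}$ such sequences. For each choice it does the following, and skips the choice if a step fails.
\begin{enumerate}
\item On the items of weight at least $\delta_j$, run the algorithm of Theorem~\ref{thm:packing} with $r=\lfloor2/\delta_j\rfloor$, $\eta=\eps$ and targets $h_i$. Let $A_1,\dots,A_n$ be its output.
\item On the items lighter than $\delta_{j+1}$, run the algorithm of Lemma~\ref{lem:light} with targets $\tau_i=\max\{0,1-6\eps-h_i\}$. Let $Z_1,\dots,Z_n$ be its output.
\item Record the bundles $A_i\cup Z_i$.
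\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:wmrf}]
Take $j$ and the bundles from Lemma~\ref{lem:gap}. In bundle $i$, choose a minimal independent subset of weight at least $1-5\eps$. It weighs less than $2$. Split it into the set $H_i$ of items of weight at least $\delta_j$ and the set $T_i$ of items lighter than $\delta_{j+1}$. Then $|H_i|\le r$.

Let $h_i$ be $\min\{w(H_i),1\}$ rounded down to a multiple of $\eps$, and renumber the agents so that the $h_i$ are nondecreasing. If $h_i=1$, then $\tau_i=0$. Otherwise $w(H_i)<h_i+\eps$, so $w(T_i)\ge1-6\eps-h_i$. In both cases $w(T_i)\ge\tau_i$.

For this choice, the sets $H_i$ and $T_i$ witness the hypotheses of the first two steps. Thus $v(A_i)\ge h_i-\eps$ for all $i$ and, with probability at least $2/3$, $w(Z_i)\ge\tau_i-5\eps$ for all $i$. Apply Lemma~\ref{lem:merge} to $Z_i$ and a heaviest independent subset of $A_i$. Since $r\delta_{j+1}\le\eps$,
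\[
v(A_i\cup Z_i)\ge(h_i-\eps)+(\tau_i-5\eps)-\eps\ge1-13\eps .
\]
With the guess of $T$, this is a $(1-14\eps)$ fraction of the maximin share. The parameters $J$, $r$ and $L=1/\eps+1$ are bounded in terms of $\eps$, so the running time is polynomial. Rescaling $\eps$ completes the proof.
\end{proof}

\section{OXS Valuations}\label{sec:oxs}

\begin{theorem}[PTAS for OXS valuations]\label{thm:oxs}
The maximin share problem for explicitly given OXS valuations has a randomized PTAS.
\end{theorem}

We group the bundles by a rounded profile. One call to an exact matching algorithm finds edges for all groups at once. An edge coloring then divides each group's edges among its bundles.

\subsection{Profiles and Exact Matching}

All edge weights are at most $1$. Fix matchings $N_1,\dots,N_n$ on disjoint sets of items, each of weight in $[1,2)$. Call an edge \emph{large} if it weighs at least $\eps$, and \emph{small} otherwise. Round large weights down to multiples of $\eps^2$, and small weights down to multiples of $\eps/m$. Each $N_i$ has fewer than $2/\eps$ large edges, so it loses at most $3\eps$. From now on we use the rounded weights.

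The \emph{profile} $g$ of $N_i$ records two things. The first is the number $c_{g,q}$ of its large edges of each weight $q$. The second is the total weight of its small edges, rounded down to a multiple $\sigma_g$ of $\eps$. The number of possible profiles depends only on $\eps$, and every profile that occurs satisfies
\begin{equation}\label{eq:profile}
\sum_qq\,c_{g,q}+\sigma_g\ge1-4\eps .
\end{equation}
We guess the number $n_g$ of matchings with each profile $g$.

\begin{lemma}[Edges for all groups]\label{lem:exact}
For the correct guess, a randomized polynomial-time algorithm finds, with probability at least $2/3$, a set of edges $M_g$ for each profile $g$ such that:
\begin{enumerate}
\item every item is used at most once over all the sets $M_g$;
\item every slot is used at most $n_g$ times in $M_g$;
\item $M_g$ has exactly $n_gc_{g,q}$ large edges of each weight $q$, and its small edges weigh at least $n_g\sigma_g$ in total.
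\end{enumerate}
\end{lemma}

\begin{proof}
Build a bipartite graph with the items on one side and, for each $g$, $n_g$ copies of every slot on the other. Join an item to all copies of its neighbors. A matching in this graph gives sets $M_g$ with properties 1 and 2.

Associate with a matching the vector that lists, for each $g$, the number of large edges of each weight in $M_g$ and the weight of its small edges in units of $\eps/m$. This vector is additive over the edges. It has constantly many coordinates, each an integer of size at most $m^2$. Reading it as a number in base $m^2+1$ turns it into a single polynomially bounded integer weight.

The matchings $N_i$ together form a matching whose vector satisfies property 3. Guess this vector. In a bipartite graph with polynomially bounded nonnegative integer weights, a matching of a prescribed total weight can be found in randomized polynomial time whenever one exists~\cite{MVV87}. (The algorithm there is stated for perfect matchings and weights in $\{0,1\}$. Our version follows by adding dummy vertices and subdividing edges.)
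\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:oxs}]
Take the sets of Lemma~\ref{lem:exact}, and fix a profile $g$ with $k=n_g\ge1$. Divide the large edges of each weight in $M_g$ into \emph{batches} of exactly $k$ edges. Sort the small edges of $M_g$ by nonincreasing weight and divide them into consecutive batches of $k$ edges. Only the last of these batches may be incomplete.

View each edge of $M_g$ as joining its slot to its batch. This gives a bipartite multigraph of maximum degree at most $k$. By K\H{o}nig's theorem, $M_g$ splits into $k$ sets, each of which uses every slot at most once and has exactly one edge from every complete batch. By property 1, these sets are matchings on disjoint sets of items.

Each of the matchings has exactly $c_{g,q}$ large edges of weight $q$. Its edge from a complete batch of small edges weighs at least $1/k$ times the total weight of the next batch. The first batch of small edges weighs at most $k\eps$. Hence the small edges of the matching weigh at least $(k\sigma_g-k\eps)/k=\sigma_g-\eps$.

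By \eqref{eq:profile}, each of the $n$ resulting bundles is worth at least $1-5\eps$. There are polynomially many guesses, and rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
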